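\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Planar segmentation of vector-valued data]{On planar segmentation of vector-valued data by total variation type energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{49Q20, 49N60, 74A50}
\keywords{total variation, fidelity, segmentation, triple junction, Kobayashi-Warren-Carter energy}

\begin{abstract}
We study a total variation type energy with fidelity, in which a jump of size $\rho$ costs $K(\rho)$, for maps from a planar domain into $\R^d$ or into any compact subset of it.
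For a class of concave costs containing all powers $\rho^\alpha$, $0<\alpha<1$, and for all bounded data, we prove that every minimizer is piecewise constant with at most $C(1+\lambda)^2$ segments, where $\lambda$ is the fidelity constant.
Its jump set consists of finitely many $C^{1,1}$ arcs which meet only in threes.
The main tool is an estimate for planar partitions which is independent of the number of phases and of the ratios of their surface tensions.
For the Kobayashi-Warren-Carter cost $\rho/(1+\rho)$ we show that no such bound on the number of segments exists.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in $\R^2$ and let $X$ be a closed subset of $\R^d$.
One may think of $X=\R^3$ for a colour image, or of $X=SO(3)\subset\R^9$ for the orientation map of a thin polycrystal.
For $u\in BV(\Omega;X)$ we write $J_u$ for the jump set and $[u]=u^+-u^-$ for the jump; see \cite{AFP}.
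Given a cost $K$, we put
\[
TV_K(u)=\int_{J_u}K\bigl(|[u]|\bigr)\,d\Ha
\quad\text{if } |Du|(\Omega\setminus J_u)=0,
\]
and $TV_K(u)=\infty$ otherwise.
The same integral over $J_u\cap A$ is denoted by $TV_K(u;A)$.
For data $g\in L^\infty(\Omega;\R^d)$ and $\lambda\ge0$ we study minimizers of
\[
TV_{Kg}(u)=TV_K(u)+\mathcal F(u),\qquad
\mathcal F(u)=\frac\lambda2\int_\Omega|u-g|^2\,dx .
\]
Small jumps are cheap, so a map of finite energy may take infinitely many values and have a dense jump set of infinite length.
The question is whether a minimizer is nevertheless a segmentation into finitely many regions.

Giga, Kubo, Kuroda, Okamoto and Sakakibara \cite{GKKOS} answered this for real-valued continuous data on an interval; see also \cite{GKKS}.
Their model cost is $\rho/(1+\rho)$, which comes from the Kobayashi-Warren-Carter energy, and they bound the number of jumps by $C(1+\lambda)$.
(Their costs have slope $1$ at the origin, and the diffuse part of $Du$ is accordingly given the weight $1$.)
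They left open the vector-valued problem and the multi-dimensional problem.
We treat the two together in the plane.
The answer depends on the behaviour of $K$ at the origin.

Let $0<\eta\le1$. We call a subset $P$ of a real Hilbert space \emph{$\eta$-independent} if
\begin{equation}\label{EInd}
\dist\bigl(p,\aff\{p_1,p_2,p_3\}\bigr)\ge\eta\min_i|p-p_i|
\quad\text{for all } p,p_1,p_2,p_3\in P,
\end{equation}
where $\aff$ is the affine hull and repetitions are allowed.
Our assumptions on $K$ are the following.
\begin{enumerate}
\item[(H1)] $K\colon[0,\infty)\to[0,\infty)$ is continuous, concave and strictly increasing, and $K(0)=0$.
\item[(H2)] For each $M>0$ there is a map $\Phi$ from $\overline B_M\subset\R^d$ into a Hilbert space such that $|\Phi(p)-\Phi(q)|=K(|p-q|)$ and $\Phi(\overline B_M)$ is $\eta$-independent for some $\eta>0$.
\end{enumerate}
We show in Section \ref{SSuff} that both hold, for every $d$, if $K\not\equiv0$ is a Bernstein function satisfying
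\begin{equation}\label{EBern}
K(\rho)=\int_0^\infty(1-e^{-t\rho})\,d\mu(t),\quad \mu\ge0,
\qquad
\varlimsup_{\rho\downarrow0}\frac{K(2\rho)}{K(\rho)}<2 .
\end{equation}
Examples are $\rho^\alpha$, $\rho^\alpha/(1+\rho^\alpha)$ and $\log(1+\rho^\alpha)$ with $0<\alpha<1$.

A relatively closed subset $J$ of an open set $U\subset\R^2$ is a \emph{triple network} if near each of its points it is either one $C^{1,1}$ arc, or three $C^{1,1}$ arcs issuing from that point at angles in $(0,\pi)$.
If $J=\operatorname{spt}|Du|$ is a triple network, then $u$ is constant on each component of $U\setminus J$.
These components are the segments of the image. We call them the \emph{cells} of $u$.

\begin{thm}\label{TMain}
Assume (H1) and (H2). Let $\Omega$ be a rectangle or a smooth bounded domain in $\R^2$, and let $|g|\le M$.
Let $X$ be $\R^d$ or a non-empty closed subset of $\overline B_M$.
Then $TV_{Kg}$ has a minimizer in $BV(\Omega;X)$, and every minimizer $u$ has the following properties.
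\begin{enumerate}
\item[(i)] The set $\operatorname{spt}|Du|$ is a triple network made of finitely many arcs, and it meets $\partial\Omega$ orthogonally.
\item[(ii)] Every cell contains a disc of radius $c/(1+\lambda)$. In particular, there are at most $C(1+\lambda)^2$ cells.
\end{enumerate}
The positive constants $c$ and $C$ depend only on $\Omega$, $K$, $d$ and $M$.
\end{thm}

For costs of finite slope, such as $\rho/(1+\rho)$, the estimate of \cite{GKKOS} has no counterpart for vector-valued planar data.

\begin{thm}\label{TNo}
Let $K$ be non-decreasing, with $\rho-C_0\rho^2\le K(\rho)\le\rho$ on $[0,2]$ for some $C_0\ge1$.
Let $\Omega=B_2\subset\R^2$.
Then there is $\lambda>0$ with the following property.
For every $n$ there is $g\in C^\infty(\overline\Omega;\R^2)$ with $|g|\le1$ such that no map with at most $n$ values minimizes $TV_{Kg}$, even among finite-valued maps.
\end{thm}

Only finite-valued maps appear in this statement, so it holds however the diffuse part of $Du$ is measured.

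Theorem \ref{TMain} has a local form, which covers Dirichlet problems.
A \emph{local minimizer} in $U$ is a map of locally finite energy whose energy cannot be lowered by a modification in a compact subset of $U$.

\begin{thm}\label{TLoc}
Assume (H1) and (H2). Let $|g|\le M$, let $X\subset\overline B_M$ be closed, and let $u$ be an $X$-valued local minimizer of $TV_{Kg}$ in an open set $U\subset\R^2$.
Then $\operatorname{spt}|Du|$ is a triple network.
If $\overline B_{2r}(x)\subset U$ and $\lambda r\le1$, at most $C(K,d,M)$ cells meet $B_r(x)$.
If $\lambda=0$, all arcs are straight and no cell has compact closure in $U$.
\end{thm}

For Bernstein costs, the last condition in \eqref{EBern} is also necessary for this bound (Remark \ref{RSharp}).

Theorems \ref{TMain} and \ref{TLoc} rest on a result about partitions.
Let $P$ be a finite subset of a Hilbert space and let $v\in BV_{\mathrm{loc}}(U;P)$.
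Then $|Dv|=|[v]|\,\Ha\lfloor J_v$, so the interface between phases $p$ and $q$ has tension $|p-q|$.
Let $\Lambda\ge0$, and let $m$ be a positive function on $\R^2$ such that $\log m$ is $\Lambda$-Lipschitz.
We call $v$ a \emph{$\Lambda$-minimizer} if
\begin{equation}\label{ELam}
\int_{U'}m\,d|Dv|\le\int_{U'}m\,d|Dv'|+\Lambda\int_{U'}m\,|v-v'|\,dx
\end{equation}
for all $P$-valued $v'$ with $\{v\ne v'\}\Subset U'\Subset U$.
The weight $m$ is needed only to flatten $\partial\Omega$.

\begin{thm}\label{TPart}
For each $\eta\in(0,1]$ there is $c=c(\eta)>0$ with the following property.
Let $P$ be finite and $\eta$-independent, and let $v$ be a $P$-valued $\Lambda$-minimizer in $U$.
Then $\operatorname{spt}|Dv|$ is a triple network, and every cell $G$ satisfies:
\begin{enumerate}
\item[(i)] if $G\Subset U$, then $\Lambda\diam G>c$;
\item[(ii)] if $x\in\overline G$, $\overline B_r(x)\subset U$ and $\Lambda r\le c$, then $G\cap B_r(x)$ contains a disc of radius $cr$.
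\end{enumerate}
\end{thm}

The point is that $c$ depends neither on the number of phases nor on the ratios of the tensions.
This lets us pass from finitely many values to a continuum.

We outline the proof of (i).
Suppose that $v=0$ on a small cell $G$, and let $w$ be the value just outside $\partial G$.
By the angle condition at junctions, the direction of $w$ turns in the Hilbert space essentially no faster than the outer normal $\nu$ turns in the plane.
Thus $G$ is almost convex, and the map $|w|\nu\mapsto w$ is almost $1$-Lipschitz.
Now let each neighbour invade $G$ with speed $1/|w|$.
By the divergence theorem, this costs no energy in the limit.
At the point which is reached last, the invading phases meet in a configuration which \eqref{EInd} prevents from being minimal.
The main difficulty is that the tensions around $G$ may have different orders of magnitude.
We therefore move only the weakest sides and treat the others as walls.

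Let us compare with earlier work.
For the Potts cost $K\equiv1$, finiteness of optimal segmentations goes back to Mumford and Shah \cite{MS}; see also \cite{MT}. There the cost of an interface is bounded from below.
For a fixed finite set of phases, regularity is known from the theory of immiscible fluids \cite{Wh,Mo,Le}, with constants depending on the set of tensions.
For $d=1$ and $\lambda=0$, rotating $Du$ by a right angle gives planar branched transport, whose interior regularity is studied in \cite{Xia,BCM}.
For $d\ge2$ one obtains a multi-material transport problem \cite{MMT,MMST}.
As noted in \cite[Section 4]{MMT}, the scalar proofs rely on the absence of cycles, which can fail for general multi-material costs.
Theorem \ref{TLoc} gives interior regularity in the plane for the costs $K(|\cdot|)$; see Remark \ref{RMulti}.

Closest to this paper are \cite{CP} and \cite{Sp}.
Cherkashin and Petrov \cite{CP} proved that planar Gilbert networks branch only in threes, by combining Schoenberg's embedding \cite{Sch} with Fenchel's inequality.
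We take from them both the use of the embedding and the classification of junctions.
Spadaro \cite{Sp} obtains the same classification for circle-valued orientations.
For exterior data with finitely many values, he also excludes new orientations and enclosed grains, by random rounding and Jensen's inequality.
That argument needs a one-dimensional target, because $K(|\cdot|)$ is not concave in directions orthogonal to a jump.
Our use of the divergence theorem is a reversed form of the paired calibrations of Lawlor and Morgan \cite{LM}.

We do not treat domains of dimension three or more, nor the borderline Read-Shockley cost $K(\rho)\sim\rho|\log\rho|$.

Section \ref{SLoc} describes the local structure of a $\Lambda$-minimizer, and Section \ref{SCell} proves Theorem \ref{TPart}.
Theorems \ref{TMain} and \ref{TLoc} are derived in Section \ref{SGen}, and Theorem \ref{TNo} in Section \ref{SNo}.
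Section \ref{SSuff} verifies (H2) under \eqref{EBern}.

\section{Local structure of a minimizing partition}\label{SLoc}

In this section and the next, $P$ is finite and $\eta$-independent.
Condition \eqref{ELam} is invariant under similarities of the Hilbert space and under multiplication of $m$ by a constant.
If $v$ is a $\Lambda$-minimizer, then $v(x+r\,\cdot)$ is a $\Lambda r$-minimizer.
We write $J=\operatorname{spt}|Dv|$, and $\angle(p,q)\in[0,\pi]$ for the angle between two non-zero vectors.

\begin{lem}\label{LEl}
Assume that $0\in P$, and let $p,q,p_i\in P\setminus\{0\}$. There is $c_0=c_0(\eta)>0$ such that:
\begin{enumerate}
\item[(a)] if $\angle(p,q)\le\eta/2$, then $|p-q|\le\eta^{-1}\angle(p,q)\min\{|p|,|q|\}$;
\item[(b)] $\bigl|\sum_{i=1}^3t_ip_i/|p_i|\bigr|\ge c_0\sum_{i=1}^3 t_i$ for all $t_i\ge0$;
\item[(c)] if $|q|\ge|p|/2$, then $|q-p|-|q|\le(1-c_0)|p|$.
\end{enumerate}
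\end{lem}

\begin{proof}
(a) Let $|p|\le|q|$. By \eqref{EInd}, $|p|\sin\angle(p,q)\ge\eta\min\{|p|,|p-q|\}$.
The minimum cannot be $|p|$, and (a) follows.

(b) Let $|p_1|\le|p_2|\le|p_3|$ and let $Y$ be the sum.
It equals $\sum t_i/|p_i|$ times a convex combination of the $p_i$, so \eqref{EInd} gives $|Y|\ge\eta t_1$.
The sum without its first term therefore has norm at most $(1+1/\eta)|Y|$.
Repeating the argument bounds $t_2$, and then $t_3$.

(c) By (b), $1+\cos\angle(p,q)$ has a positive lower bound depending only on $\eta$. Moreover,
\[
|p|+|q|-|p-q|\ge\frac{|p||q|}{|p|+|q|}\bigl(1+\cos\angle(p,q)\bigr)\ge\frac{|p|}3\bigl(1+\cos\angle(p,q)\bigr).
\]
It remains to decrease $c_0$.
\end{proof}

The next statement is qualitative, and the constants in its proof may depend on $P$.
It combines known arguments \cite{Mo,Le,CP}; we include a proof because of the lower order terms in \eqref{ELam}.

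\begin{prop}\label{PNet}
If $v$ is a $\Lambda$-minimizer, then $J$ is a triple network whose arcs have curvature at most $2\Lambda$.
At a junction of the values $p,q,q'$, the cell with value $p$ has interior angle
\begin{equation}\label{EAng}
\pi-\angle(q-p,q'-p).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: blow-up.}
Comparison with $v\circ(\mathrm{id}+t\xi)^{-1}$, $\xi\in C_c^1(U;\R^2)$, gives
\begin{equation}\label{EVar}
\Bigl|\int\dv_\tau\xi\ m\,d|Dv|\Bigr|\le2\Lambda\int|\xi|\,m\,d|Dv|,
\end{equation}
where $\dv_\tau$ is the tangential divergence.
By the monotonicity formula \cite[\S17]{Si}, $e^{2\Lambda r}r^{-1}\int_{B_r(x)}m\,d|Dv|$ is non-decreasing in $r$.
Hence, for $r_k\to0$, the maps $v_k=v(x+r_k\,\cdot)$ are locally bounded in $BV$.
By the usual gluing along circles, a subsequence converges in $L^1_{\mathrm{loc}}$ to a $0$-minimizer $v_\infty$, and $|Dv_k|\to|Dv_\infty|$ weakly*.
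The density ratio of $v_\infty$ at the origin is constant, so $v_\infty$ is homogeneous of degree zero.
It takes values $p_1,\dots,p_l$ on $l$ consecutive sectors.

\emph{Step 2: cones.}
Suppose that $l\ge2$. Let $\beta_j$ be the opening of the $j$-th sector and let $\gamma_j=\angle(p_{j-1}-p_j,p_{j+1}-p_j)$.
We claim that $\beta_j\ge\pi-\gamma_j$. We may assume that $\beta_j<\pi$.
Let $\tau_\pm$ be the unit vectors along the sides of the sector, and set $y=|p_{j-1}-p_j|\tau_-+|p_{j+1}-p_j|\tau_+$.
Give the value $p_{j\pm1}$ to the triangle with vertices $0,\tau_\pm,\varepsilon y$.
The energy changes by
\[
\varepsilon|y|\bigl(|p_{j+1}-p_{j-1}|-|y|\bigr)+O(\varepsilon^2).
\]
Thus $|p_{j+1}-p_{j-1}|\ge|y|$, which is the claim.

Summing over $j$, the closed polygon $p_1\cdots p_l$ has total curvature at most $2\pi$.
By Fenchel's theorem, equality holds, and the polygon is planar and convex, or is a line segment traversed back and forth.
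By \eqref{EInd}, no three points of $P$ are collinear and no four are coplanar.
So either $l=2$ and $\beta_1=\beta_2=\pi$, or $l=3$ and the angles are given by \eqref{EAng}.

\emph{Step 3: other phases are absent.}
Take a disc, normalized to be $B_1$, in which $v_\infty$ takes two values $p,q$ separated by a diameter.
For $s$ in a subset of $(1/2,1)$ of measure $1/2-o(1)$, the restriction of $v_k$ to $\partial B_s$ takes both values.
Its variation is then at least $2|p-q|$, and it exceeds this by a fixed amount if a third value occurs.
The integral of these variations over $(1/2,1)$ is at most $|p-q|+o(1)$.
Hence, for large $k$, there is $s$ such that both traces of $v_k$ on $\partial B_s$ agree and take only the values $p,q$.

Put $h(z)=(|z-p|-|z-q|+|p-q|)/2$.
By the strict triangle inequality there is $c>0$ such that $|h(z)-h(z')|\le|z-z'|-c$ for distinct $z,z'\in P$ with $\{z,z'\}\ne\{p,q\}$.
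In $B_s$, replace $v_k$ by $p$ where $h(v_k)<t$ and by $q$ elsewhere.
Averaging \eqref{ELam} over $t\in(0,|p-q|)$, we find that $F=B_s\cap\{v_k\notin\{p,q\}\}$ satisfies $\operatorname{Per}(F)\le o(1)|F|$.
By the isoperimetric inequality, $|F|=0$ for large $k$.
In the same way, $v_k$ is eventually constant near any point where $v_\infty$ is locally constant.

\emph{Step 4: conclusion.}
Where only $p$ and $q$ occur, the set $\{v_k=p\}$ minimizes perimeter in each disc of radius $r$ up to an error $Cr^2$.
If such sets converge in $L^1$ to a half-plane, then in a smaller disc their boundaries are eventually $C^1$ graphs, which converge in $C^1$ \cite{Ta}.
By \eqref{EVar}, the corresponding arcs of $J$ have curvature at most $2\Lambda$.

The sequence $r_k$ was arbitrary. So, for all small $r$, the set $J\cap(B_{2r}(x)\setminus B_{r/2}(x))$ consists of zero, two or three almost radial arcs.
These fit together into arcs ending at $x$.
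They have tangents at $x$ because their curvature is bounded, and Step 2 gives the angles.
\end{proof}

By a \emph{piece} of $v$ we mean a component $D$ of $(U\cap B_1)\setminus J$ with $\overline D\subset U$.
After a translation of $P$, we always assume that $v=0$ on $D$.
We denote by $\nu$ the outer normal of $D$ and by $w$ the outer trace of $v$.
By \eqref{EAng}, at each corner of $\partial D\cap B_1$ the normal turns in the convex sense, by exactly the angle between the two adjacent values of $w$.
Consider a positively oriented arc of $\partial D\cap B_1$ from $y$ to $y'$, of length $L$, along which $\nu$ turns by the total signed angle $\theta$. Then
\begin{equation}\label{ETurn}
\angle\bigl(w(y),w(y')\bigr)\le\theta+2\Lambda L .
\end{equation}

Let $S\subset D$ be a Lipschitz domain, and let $w$ also denote the outer trace on $\partial S$.
For $V\in BV(S;P)$, replacing $v$ by $V$ in $S$ gives
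\begin{equation}\label{EFill}
0\le\int_Sm\,d|DV|+\int_{\partial S}m\bigl(|w-V|-|w|\bigr)\,d\Ha+\Lambda\int_Sm|V|\,dx .
\end{equation}
The boundary integrand is bounded by $m|V|$, however large $w$ is.

\begin{lem}\label{LConv}
Let $\Lambda\le1/8$ and let $D$ be a piece. Any two points of $D$ are joined in $\overline D$ by a curve of length less than $4$ and curvature at most $2\Lambda$. Moreover,
\begin{equation}\label{ESupp}
(x-y)\cdot\nu(y)\le4\Lambda|x-y|^2\quad\text{for } x\in D,\ y\in\partial D\cap B_1 ,
\end{equation}
where at a corner $\nu(y)$ is either one-sided normal.
\end{lem}

\begin{proof}
Let $x\in D$, and let $y$ be a point of $D$ or a smooth point of $\partial D\cap B_1$.
Choose $s<1$ close to $1$ such that $\partial B_s$ is transversal to $\partial D$ and avoids its corners.
Then $x$ and $y$ lie in the closure of one component of $D\cap B_s$.
This component has piecewise $C^{1,1}$ boundary, and all its corners are convex.

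Let $\gamma$ be a shortest path from $y$ to $x$ in that closure, parametrized by arc length.
It passes through no corner, since a convex corner can be cut.
Elsewhere it is locally a taut string over a $C^{1,1}$ obstacle.
So it is $C^{1,1}$, and it bends only along concave parts of the boundary, with their curvature. Thus $|\gamma''|\le2\Lambda$.

For $0<t\le4$ we get $(\gamma(t)-y)\cdot\gamma'(0)\ge t\cos1>t/2$.
Hence the length $L$ of $\gamma$ is less than $4$, and $L\le2|x-y|$.
If $y\in\partial D$, then $\gamma'(0)\cdot\nu(y)\le0$, so $(x-y)\cdot\nu(y)\le\Lambda L^2$.
Corners are handled by continuity.
\end{proof}

\section{Absence of thin cells and of small cells}\label{SCell}

Throughout this section, $v_k$ is a $\Lambda_k$-minimizer with $\Lambda_k\to0$.
Its values lie in a finite $\eta$-independent set $P_k$, where $\eta$ is fixed.
We normalize the weights so that $m_k\to1$ locally uniformly.

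\subsection{Thin cells}

\begin{lem}\label{LThin}
Let $D_k$ be a piece of $v_k$ with $\diam D_k\ge1/2$, and let $\overline D_k\to G$ in the Hausdorff distance.
Then $G$ is convex and has interior points.
Every compact subset of the interior of $G$ lies in $D_k$ for large $k$.
\end{lem}

\begin{proof}
The curves of Lemma \ref{LConv} converge to line segments, so $G$ is convex.
Let $B_{2\delta}(x)\subset G$. For large $k$, the disc $B_\delta(x)$ meets $D_k$.
If it met $\partial D_k$ for infinitely many $k$, then \eqref{ESupp} would give a supporting line of $G$ through a point of $\overline B_\delta(x)$, which is impossible.
This proves the last assertion.

Suppose that $G$ is a line segment. Choose coordinates in which $G=[-2\ell,2\ell]\times\{0\}$.
For large $k$, the points $y\in\partial D_k$ with $|y_1|\le\ell$ lie in the original open unit disc.
Applying \eqref{ESupp} with $x$ near $(\pm2\ell,0)$, we see that $\nu_1(y)\to0$ uniformly at these points.
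By \eqref{EAng} and Lemma \ref{LEl}(b), the two normals at a corner are not nearly opposite.
So $\partial D_k$ is locally a graph of small slope there.
If $\nu_2(y)>0$, then by \eqref{ESupp} no point of $D_k$ lies directly above $y$.
Therefore
\[
S_k:=D_k\cap\{|x_1|<\ell\}=\{|x_1|<\ell,\ f_k^-(x_1)<x_2<f_k^+(x_1)\},
\]
where $f_k^\pm\to0$ in the Lipschitz norm.

By \eqref{ETurn} and Lemma \ref{LEl}(a), there are $p_k,q_k\in P_k\setminus\{0\}$ such that, uniformly, $w=p_k+o(|p_k|)$ on one graph and $w=q_k+o(|q_k|)$ on the other.
We may assume that $|p_k|\le|q_k|$.
Apply \eqref{EFill} in $S_k$ with $V\equiv p_k$, and divide by $|p_k|$.
The first graph contributes $-2\ell+o(1)$.
By Lemma \ref{LEl}(c), the second contributes at most $2\ell(1-c_0)+o(1)$.
The vertical sides and the last integral contribute $o(1)$.
The total is negative, a contradiction.
\end{proof}

\subsection{The limit of small cells}\label{SSLim}

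Suppose that Theorem \ref{TPart}(i) fails for every $c$.
After rescaling, we obtain $v_k$ as above with cells $G_k$ of diameter $1/2$, compactly contained in their domains, and with $v_k=0$ on $G_k$.
By Lemma \ref{LThin}, we may assume that $\overline G_k$ converges to a compact convex set $G$, and that all $G_k$ contain a fixed disc $B_\delta$.
We first describe the limit of the values around $G_k$.

By \eqref{ESupp}, $y\cdot\nu(y)\ge\delta/2$ on $\partial G_k$ for large $k$.
So $\partial G_k$ is a radial graph $y_k(t)$ over the polar angle $t$, with a uniform Lipschitz constant.
It converges uniformly to the parametrization $y(t)$ of $\partial G$.
Let $\nu_k(t)$ and $w_k(t)$ be the normal and the outer value at $y_k(t)$, taken right-continuous.

Call $t$ \emph{regular} if $G$ has a unique outer normal $e(t)$ at $y(t)$. All but countably many $t$ are regular.
For regular $t$, \eqref{ESupp} gives $\nu_k(t)\to e(t)$.
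In particular, the length elements $|y_k'|$ converge boundedly almost everywhere.
Apply \eqref{ETurn} to the one of the two arcs between $t$ and $t'$ which turns less. For regular $t,t'$ we get
\begin{equation}\label{EEq1}
\varlimsup_{k\to\infty}\angle\bigl(w_k(t),w_k(t')\bigr)\le\angle\bigl(e(t),e(t')\bigr).
\end{equation}
If the right-hand side is less than $\eta/2$, Lemma \ref{LEl}(a) also gives
\begin{equation}\label{EEq2}
\varlimsup_{k\to\infty}\frac{|w_k(t')|}{|w_k(t)|}\le1+\eta^{-1}\angle\bigl(e(t),e(t')\bigr).
\end{equation}

Let $\mathcal N\subset S^1$ be the closure of the set of all $e(t)$, and choose regular $t_1,t_2,\dots$ with $\{e(t_j)\}$ dense in $\mathcal N$.
By the Gram-Schmidt process, we may place $P_k$ in $\ell^2$ so that $w_k(t_j)$ lies in the span of the first $j$ basis vectors.
Along a subsequence, all the unit vectors $w_k(t_j)/|w_k(t_j)|$ converge, and all the ratios $|w_k(t_i)|/|w_k(t_j)|$ converge in $[0,\infty]$.

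By \eqref{EEq1}, there is a continuous map $N$ from $\mathcal N$ to the unit sphere of $\ell^2$ such that $w_k(t)/|w_k(t)|\to N(e(t))$ for every regular $t$, and
\begin{equation}\label{EN1}
\langle N(e),N(e')\rangle\ge e\cdot e'\quad\text{for } e,e'\in\mathcal N .
\end{equation}
We call the pair $(e,e')$ \emph{tight} if equality holds.
Lemma \ref{LEl}(b) passes to the limit:
\begin{equation}\label{EN2}
0\notin\operatorname{conv}\{N(e_1),N(e_2),N(e_3)\}\quad\text{for } e_1,e_2,e_3\in\mathcal N .
\end{equation}

The sizes $|w_k(t)|$ need not be comparable, so we allow several normalizations.
Fix $j$ and put $s_k=|w_k(t_j)|$.
By \eqref{EEq2}, there is a function $a\colon\mathcal N\to[0,\infty]$ such that $|w_k(t)|/s_k\to a(e(t))$ for every regular $t$, and
\[
a(e')\le\bigl(1+\eta^{-1}\angle(e,e')\bigr)a(e)\quad\text{if }\angle(e,e')<\eta/2 .
\]
We call any such $a$ a \emph{scale}.
The sets $\{a=0\}$, $\{a=\infty\}$ and $\Gamma=\{0<a<\infty\}$ are open and closed in $\mathcal N$, and $a$ is continuous on $\Gamma$.

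For each non-empty $F\subset\mathcal N$ there is a scale with $0<\inf_Fa<\infty$.
Indeed, cover $F$ by finitely many arcs of radius $\eta/4$ which are centred at points $e(t_j)$ and meet $F$.
Among these $j$, take one for which $|w_k(t_j)|$ is asymptotically smallest.

Given a scale, we put
\[
w_e=a(e)N(e)\in\ell^2,\qquad z_e=a(e)e\in\R^2\qquad(e\in\Gamma).
\]
By \eqref{EN1},
\begin{equation}\label{EContr}
|w_e-w_{e'}|\le|z_e-z_{e'}|,
\end{equation}
with equality exactly for tight pairs. We also put
\[
\beta(e,V)=\begin{cases}|a(e)N(e)-V|-a(e),& a(e)<\infty,\\ -\langle N(e),V\rangle,& a(e)=\infty.\end{cases}
\]
In integrals over $\partial G$, the letter $e$ denotes the outer normal.

\begin{lem}\label{LLim}
Fix a scale. Let $V$ be defined near $G$, with finitely many values in $\{0\}\cup\{w_e\mid e\in\Gamma\}$.
Assume that $V$ is locally constant outside a finite union $\Sigma$ of compact $C^1$ arcs with $\Ha(\Sigma\cap\partial G)=0$. Then
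\[
\mathcal E(V):=\int_{J_V\cap G}|[V]|\,d\Ha+\int_{\partial G}\beta(e,V)\,d\Ha\ge0 .
\]
\end{lem}

\begin{proof}
Each value of $V$ is a limit of points of $s_k^{-1}P_k$. Replacing the values by such points gives maps $V_k$.
Apply \eqref{EFill} in $G_k$ to $s_kV_k$, and divide by $s_k$.
The first term converges, because $\Ha(\Sigma\cap(G_k\triangle G))\to0$. The last term tends to zero.
For almost every $t$, the map $V$ is constant near $y(t)$, so the boundary integrand converges to $\beta(e(t),V(y(t)))$.
It is uniformly bounded, and we conclude by dominated convergence.
\end{proof}

\subsection{Filling a convex cell}

We shall find three normals which are pairwise tight and contain the origin in their convex hull. This will contradict \eqref{EN2}.

\begin{lem}\label{LCorner}
The two one-sided normals $e_1,e_2$ at a corner of $G$ form a tight pair.
\end{lem}

\begin{proof}
Choose the scale and the numbering so that $a_i=a(e_i)$ satisfy $0<a_1<\infty$ and $a_1\le a_2$.
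Let $x_0$ be the corner, let $W$ be the tangent wedge, and let $\tau_1,\tau_2$ be the unit vectors along its sides. Then $\tau_1\cdot\tau_2=-e_1\cdot e_2$.

We define $V$ in $W$ below, and continue its interfaces as straight lines across $\partial W$.
We then apply Lemma \ref{LLim} to $V((x-x_0)/r)$, divide by $r$ and let $r\to0$.
The sets $(G-x_0)/r$ increase to $W$, and the normals on their two sides converge to $e_1$ and $e_2$.
So the energy $\mathcal E(V)$, computed in $W$, is non-negative.

Suppose that $a_2<\infty$. Put $y=a_1\tau_1+a_2\tau_2$, so that $|y|=|z_{e_1}-z_{e_2}|$.
Let $V=w_{e_i}$ on the triangle with vertices $0,\tau_i,\varepsilon y$, and $V=0$ in the rest of $W$. Then
\begin{align*}
0&\le\varepsilon|y||w_{e_1}-w_{e_2}|+\sum_{i=1}^2a_i\bigl(|\tau_i-\varepsilon y|-1\bigr)\\
&=\varepsilon|y|\bigl(|w_{e_1}-w_{e_2}|-|y|\bigr)+O(\varepsilon^2).
\end{align*}
Hence equality holds in \eqref{EContr}.

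Suppose that $a_2=\infty$. Let $V=w_{e_1}$ on the triangle with vertices $0,\tau_1,\varepsilon\tau_2$, and $V=0$ in the rest of $W$. Then
\begin{align*}
0&\le a_1\bigl(|\tau_1-\varepsilon\tau_2|-1\bigr)-\varepsilon a_1\langle N(e_1),N(e_2)\rangle\\
&=\varepsilon a_1\bigl(e_1\cdot e_2-\langle N(e_1),N(e_2)\rangle\bigr)+O(\varepsilon^2).
\end{align*}
Hence equality holds in \eqref{EN1}.
\end{proof}

From now on we use a scale with $0<\inf_{\mathcal N}a<\infty$.
Thus $\Gamma$ is non-empty and $a=\infty$ outside $\Gamma$. Put
\[
\ell_e(x)=z_e\cdot x-\max_{y\in G}z_e\cdot y,\qquad \psi=\max_{e\in\Gamma}\ell_e .
\]
The convex function $\psi$ is negative in the interior of $G$.
It vanishes at every boundary point which has a normal in $\Gamma$.
Let $x_*$ minimize $\psi$ over $G$, and set
\[
A=\{e\in\Gamma\mid\ell_e(x_*)=\psi(x_*)\}.
\]
Let $A'$ be the set of one-sided normals at $x_*$ if $x_*\in\partial G$, and let $A'=\emptyset$ otherwise.
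Since $\psi(x_*)<0$, we have $a=\infty$ on $A'$.
The subdifferential of $\psi$ at $x_*$ is $\operatorname{conv}\{z_e\mid e\in A\}$, and $A'$ generates the normal cone of $G$ at $x_*$.
The minimality of $x_*$ therefore gives
\begin{equation}\label{EHull}
0\in\operatorname{conv}(A\cup A').
\end{equation}

\begin{lem}\label{LTight}
Every pair $(e_1,e_2)$ with $e_1\in A$ and $e_2\in A\cup A'$ is tight.
\end{lem}

\begin{proof}
\emph{Step 1: competitors.}
Fix $\chi\in C_c^\infty(\{\psi<0\})$ with $\chi=1$ near $x_*$.
Let $b_e$, $e\in\Gamma$, be real numbers with $|b_e-b_{e'}|\le2|z_e-z_{e'}|$.
For a small $\varepsilon>0$ and a finite set $I\subset\Gamma$, put
\[
f_e=\ell_e+\varepsilon b_e\chi+c_e\qquad(e\in I),
\]
where the $c_e$ are small constants.
Define $V=w_e$ and $Z=z_e$ on the set where $f_e$ is the largest of these functions.
We have
\begin{equation}\label{EGrad}
\bigl|\nabla(f_e-f_{e'})-(z_e-z_{e'})\bigr|\le2\varepsilon\|\nabla\chi\|_\infty|z_e-z_{e'}| .
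\end{equation}
So, for $\varepsilon$ below a threshold independent of $I$, the sets $\{f_e=f_{e'}\}$ are smooth curves.
Only countably many level sets of a function can meet $\partial G$ in positive length.
Hence there are arbitrarily small $c_e$ for which Lemma \ref{LLim} applies to $V$.

\emph{Step 2: the energy.}
Let $\nu$ be the normal of $J_Z$. By the divergence theorem,
\[
\int_{J_Z\cap G}[Z]\cdot\nu\,d\Ha=\int_{\partial G}Z\cdot e\,d\Ha\le\Ha(\partial G)\max_\Gamma a .
\]
On the interface between the regions of $e$ and $e'$, the normal pointing into the first has the direction of $\nabla(f_e-f_{e'})$.
By \eqref{EGrad}, $|[Z]|\le(1+C\varepsilon^2)[Z]\cdot\nu$.
Inserting these two facts in $\mathcal E(V)\ge0$, we obtain
\begin{equation}\label{EKey}
\int_{J_Z\cap G}\bigl(|[Z]|-|[V]|\bigr)\,d\Ha-\int_{\partial G}\bigl(\beta(e,V)+Z\cdot e\bigr)\,d\Ha\le C\varepsilon^2,
\end{equation}
with $C$ independent of $I$, $\varepsilon$ and the $c_e$.

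Let $y\in\partial G$ have a unique normal $e$, with $e\in\Gamma$.
Then $\chi(y)=0$, and $e$ is the only maximum point of the continuous function $e'\mapsto\ell_{e'}(y)$ on the compact set $\Gamma$.
Let $I$ become dense in $\Gamma$ and let $\max|c_e|\to0$.
Then $V(y)\to w_e$ and $Z(y)\to z_e$, so $\beta(e,V)+Z\cdot e\to0$ boundedly.
Thus, for each small $\varepsilon$, we can choose $I\supset\{e_1,e_2\}\cap\Gamma$ and arbitrarily small $c_e$ so that this part of $\partial G$ contributes at most $\varepsilon^2$ in absolute value to \eqref{EKey}. Then
\begin{equation}\label{EKey2}
\int_{J_Z\cap G}\bigl(|[Z]|-|[V]|\bigr)\,d\Ha+\int_{\partial G\cap\{a(e)=\infty\}}\bigl(\langle N(e),V\rangle-e\cdot Z\bigr)\,d\Ha\le C'\varepsilon^2 .
\end{equation}
Both integrands are non-negative, by \eqref{EContr} and \eqref{EN1}.

\emph{Step 3: the case $e_2\in A$, $e_2\ne e_1$.}
Take
\[
b_e=z_e\cdot x_*-\dist\bigl(z_e,\{z_{e_1},z_{e_2}\}\bigr),
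\]
which is admissible since $|x_*|\le1$. Put $x_\varepsilon=(1-\varepsilon)x_*$.
By convexity, $B_{\delta\varepsilon}(x_\varepsilon)\subset G$. In this disc $\chi=1$, and
\[
f_e(x)-c_e=\ell_e(x_*)+z_e\cdot(x-x_\varepsilon)-\varepsilon\dist\bigl(z_e,\{z_{e_1},z_{e_2}\}\bigr).
\]
Let $e\ne e_1,e_2$, and let $z_{e_i}$ be the nearer of $z_{e_1},z_{e_2}$ to $z_e$. Since $e_i\in A$,
\[
f_e-f_{e_i}\le-(1-\delta)\varepsilon|z_e-z_{e_i}|+c_e-c_{e_i}<0
\]
in the disc, provided the constants are small enough.
So only $w_{e_1}$ and $w_{e_2}$ occur there, and they are separated by a chord of length at least $\delta\varepsilon$.
By \eqref{EKey2},
\[
\delta\varepsilon\bigl(|z_{e_1}-z_{e_2}|-|w_{e_1}-w_{e_2}|\bigr)\le C'\varepsilon^2 .
\]
Letting $\varepsilon\to0$ shows that the pair is tight.

\emph{Step 4: the case $e_2\in A'$.}
Take $b_e=-|z_e-z_{e_1}|$. As in Step 3, $V=w_{e_1}$ in $B_{\varepsilon/2}(x_*)$.
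This disc contains an arc of $\partial G$ of length $\varepsilon/2$ starting at $x_*$, on which the normal tends to $e_2$ as $\varepsilon\to0$.
On this arc $a(e)=\infty$. By \eqref{EKey2},
\[
\frac\varepsilon2\,a(e_1)\bigl(\langle N(e_1),N(e_2)\rangle-e_1\cdot e_2-o(1)\bigr)\le C'\varepsilon^2 ,
\]
and the pair is again tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TPart}]
The first assertion is Proposition \ref{PNet}.
Suppose that (i) fails for every $c$, so that we are in the setting of Section \ref{SSLim}.
By \eqref{EHull} and Carath\'eodory's theorem, some convex combination $\sum_{i=1}^3t_ie_i$ with $e_i\in A\cup A'$ vanishes.
By Lemmas \ref{LCorner} and \ref{LTight}, all pairs $(e_i,e_j)$ are tight. Hence
\[
\Bigl|\sum t_iN(e_i)\Bigr|^2=\Bigl|\sum t_ie_i\Bigr|^2=0 .
\]
This contradicts \eqref{EN2} and proves (i).

Suppose that (ii) fails for $c=1/k$, and rescale so that $B_r(x)=B_1$.
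We obtain pieces $D_k$ with $0\in\overline D_k$ which contain no disc of radius $1/k$, while $\Lambda_k\to0$.
By (i), $\overline D_k$ meets $\partial B_1$ for large $k$, so $\diam D_k\ge1$.
This contradicts Lemma \ref{LThin}.
\end{proof}

\section{Minimizers for general planar data}\label{SGen}

We assume (H1) and (H2). We first approximate a map of finite energy by finite-valued maps.

\begin{lem}\label{LApp}
Let $X$ be compact, let $U$ be bounded and open, and let $A\subset U$ be a Borel set.
If $u\in BV(U;X)$ and $TV_K(u)<\infty$, then there are finite-valued $u_k\in BV(U;X)$ with
\[
\|u_k-u\|_\infty\to0,\qquad\varlimsup_{k\to\infty}TV_K(u_k;A)\le TV_K(u;A).
\]
\end{lem}

\begin{proof}
Take a cubic grid of mesh $h$ in $\R^d$ with a uniformly random shift.
Choose a point of $X$ in each cube which meets $X$, and let $u_h(x)$ be the point chosen in the cube of $u(x)$.
Since $|Du|(U\setminus J_u)=0$, the coarea formula for the components of $u$ shows that, almost surely, $u_h\in BV$ and $J_{u_h}\subset J_u$ up to a null set.
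Almost surely, the traces $u^\pm$ also lie in open cubes $\Ha$-almost everywhere on $J_u$.

Two points at distance $\rho$ lie in different cubes with probability at most $\min\{1,\sqrt d\rho/h\}$.
Hence, for some shift,
\[
TV_K(u_h;A)\le\int_{J_u\cap A}K\bigl(\rho+2\sqrt d\,h\bigr)\min\{1,\sqrt d\rho/h\}\,d\Ha,\qquad\rho=|[u]|.
\]
Since $K$ increases and $K(\rho)/\rho$ does not, the integrand is at most $\sqrt d(1+2\sqrt d)K(\rho)$.
It tends to $K(\rho)$ as $h\to0$, and dominated convergence applies.
\end{proof}

Next we carry Theorem \ref{TPart} up to the boundary.

\begin{lem}\label{LBd}
Let $\Omega$ be as in Theorem \ref{TMain}, and let $P$ be finite and $\eta$-independent.
Assume that $v\in BV(\Omega;P)$ satisfies
\begin{equation}\label{EFree}
|Dv|(\Omega)\le|Dv'|(\Omega)+\Lambda\int_\Omega|v-v'|\,dx\quad\text{for all } v'\in BV(\Omega;P).
\end{equation}
Then $v$ has property (i) of Theorem \ref{TMain}, and each cell contains a disc of radius $c(\Omega,\eta)/(1+\Lambda)$.
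\end{lem}

\begin{proof}
Near a smooth boundary point, $\Omega$ is the image of a half-disc under a conformal map $\Psi$.
By the Kellogg-Warschawski theorem \cite[Chapter 3]{Po}, we may take $\Psi$ smooth up to the flat side, with $\Psi'\ne0$.
Extend $v\circ\Psi$ and $m=|\Psi'|$ evenly to the disc.
The extended map has no jump across the diameter, and the energy of any competitor is at least the sum of its energies in the two open half-discs.
Applying \eqref{EFree} to each half shows that the extension is a $C(1+\Lambda)$-minimizer.
At a corner of a rectangle we reflect twice.
Finitely many such charts cover $\partial\Omega$, so the network has finitely many arcs.

At a point of the diameter, the blow-up is symmetric and has no interface along the diameter.
It is therefore constant, or its interface is the perpendicular line.
At a corner of a rectangle it must be constant. This proves property (i).

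Now apply Theorem \ref{TPart}(ii) at a point of a given cell, with $r$ a small multiple of $1/(1+\Lambda)$, either in $\Omega$ or in a chart.
In a chart, the resulting disc contains a disc of half its radius on one side of the diameter.
Folding along the diameter maps this smaller disc into the given cell. At a corner we fold twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMain}]
Projection onto $\overline B_M$ does not increase $TV_K$, and it strictly decreases $\mathcal F$ unless $|u|\le M$.
So we may assume that $X\subset\overline B_M$. Let $\Phi$ be as in (H2).
For finite-valued $u$ we have $TV_K(u)=|D(\Phi\circ u)|(\Omega)$.
For $p,q,y\in\overline B_M$, concavity gives
\begin{equation}\label{ELip}
\tfrac12\bigl||p-y|^2-|q-y|^2\bigr|\le2M|p-q|\le\Lambda_0|\Phi(p)-\Phi(q)|,\qquad\Lambda_0=\frac{4M^2}{K(2M)} .
\end{equation}

\emph{Existence.}
By Lemma \ref{LApp} there is a minimizing sequence of finite-valued maps.
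Replace its $k$-th term by a minimizer $v_k$ of $TV_{Kg}$ among maps with values in the same finite set.
Such a minimizer exists by compactness and lower semicontinuity of the total variation.
By \eqref{ELip}, $\Phi\circ v_k$ satisfies \eqref{EFree} with $\Lambda=\lambda\Lambda_0$.
By Lemma \ref{LBd}, the number of values of $v_k$ is bounded.

Since $K(\rho)\ge\rho K(2M)/(2M)$ on $[0,2M]$, the sequence is bounded in $BV$.
A subsequence converges in $L^2$ to a finite-valued $u\in BV(\Omega;X)$.
Let $\Pi$ be the orthogonal projection onto the span of the values of $\Phi\circ u$. Then
\[
TV_K(u)=|D(\Pi\Phi\circ u)|(\Omega)\le\varliminf_{k\to\infty}|D(\Pi\Phi\circ v_k)|(\Omega)\le\varliminf_{k\to\infty}TV_K(v_k),
\]
so $u$ is a minimizer.

\emph{Structure.}
Let $u$ now be any minimizer, and let $u_k$ be given by Lemma \ref{LApp} with $A=\Omega$.
Let $v_k$ minimize $TV_{Kg}(v)+\frac12\|v-u\|_2^2$ among maps with values in the range of $u_k$. Then
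\[
TV_{Kg}(u)+\tfrac12\|v_k-u\|_2^2\le TV_{Kg}(u_k)+\tfrac12\|u_k-u\|_2^2\le TV_{Kg}(u)+o(1),
\]
so $v_k\to u$ in $L^2$.
The maps $\Phi\circ v_k$ satisfy \eqref{EFree} with $\Lambda=(\lambda+1)\Lambda_0$, so they have a bounded number of values.
Hence $u$ is finite-valued.
Lemma \ref{LBd} now applies to $\Phi\circ u$ itself, and gives (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TLoc}]
Take discs $B\Subset B'\Subset U$, and apply Lemma \ref{LApp} in $B'$ with $A=\overline B$.
Let $v_k$ minimize
\[
TV_K(v;\overline B)+\frac\lambda2\int_B|v-g|^2\,dx+\frac12\int_B|v-u|^2\,dx
\]
among maps which take values in the range of $u_k$ and equal $u_k$ outside $B$.
If we replace $v_k$ by $u$ outside $B$, the first term grows by at most $\Ha(\partial B)K(\|u_k-u\|_\infty)$.
The result is a competitor for $u$, so $v_k\to u$ in $L^2(B)$ as before.

Each $\Phi\circ v_k$ is a $(\lambda+1)\Lambda_0$-minimizer in $B$.
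By Theorem \ref{TPart}(ii), $v_k$ has a bounded number of values on each smaller disc.
Hence $u$ is finite-valued on every $U'\Subset U$, and $\Phi\circ u$ is a $\lambda\Lambda_0$-minimizer there.
The assertions follow from Proposition \ref{PNet} and Theorem \ref{TPart}; the bound on the number of cells comes from comparing areas.
\end{proof}

\begin{remark}\label{RMulti}
For $\lambda=0$ and $X=\R^d$, a local minimizer is locally bounded.
Indeed, its trace on almost every circle is bounded, and projection onto a ball containing this trace strictly shortens every jump with an endpoint outside the ball.
So Theorem \ref{TLoc} applies locally.
In a disc without sources or sinks, a rectifiable transport network of finite mass with multiplicities $\theta\in\R^d$ is the rotated derivative of a map with $|Du|$ concentrated on $J_u$.
Consequently, a planar network minimizing $\int K(|\theta|)\,d\Ha$ is, away from the support of its boundary, a locally finite union of line segments which meet in threes.
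\end{remark}

\section{Costs of finite slope}\label{SNo}

\begin{proof}[Proof of Theorem \ref{TNo}]
We may assume that $n\ge3$. Let $z_1,\dots,z_n\in\R^2$ be the $n$-th roots of unity, and let $u(x)$ be the point of $\{0,z_1,\dots,z_n\}$ nearest to $x$.
The set $J=\overline{J_u}$ consists of a regular polygon in $\overline B_1$ and of $n$ radial rays.
We shall choose data for which a minimizer must be close to a small multiple of $u$.

\emph{Step 1: the data.}
In polar coordinates, let $\sigma_0=\chi(r)\,e_r\otimes e_r+e_\theta\otimes e_\theta$.
Here $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[0,3/2]$ and $\chi=0$ near $2$.
Let $\omega$ be a smooth function with zero set $J$, $0\le\omega\le1$ and $|\nabla\omega|\le1$. Put $\sigma=(1-\omega)\sigma_0$.
Then $\sigma$ has operator norm at most $1$, its normal component vanishes on $\partial\Omega$, and $|\dv\sigma|\le L$ with $L$ independent of $n$.
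Moreover, $\sigma\nu=\nu$ on $J$, where $\nu$ is the normal of $J$. We set
\[
\lambda=64C_0L,\qquad g=\varepsilon x-\lambda^{-1}\dv\sigma .
\]
For small $\varepsilon>0$ we have $|g|\le\delta:=1/(32C_0)$.

For a finite-valued $v\in BV(\Omega;\R^2)$, write $[v]=\rho\,\xi$ with $|\xi|=1$, and put
\[
\mathcal D(v)=|Dv|(\Omega)+\int_\Omega v\cdot\dv\sigma\,dx=\int_{J_v}\rho\,(1-\xi\cdot\sigma\nu)\,d\Ha\ge0 .
\]
Then
\begin{equation}\label{EDiff}
TV_{Kg}(v)-TV_{Kg}(0)=\mathcal D(v)-\int_{J_v}\bigl(\rho-K(\rho)\bigr)d\Ha+\frac\lambda2\|v\|_2^2-\lambda\varepsilon\int_\Omega v\cdot x\,dx .
\end{equation}
We have $\mathcal D(u)=0$ and $\int u\cdot x\,dx>0$.
Taking $v=t\varepsilon u$ with a fixed small $t>0$ makes \eqref{EDiff} at most $-c_n\varepsilon^2$, where $c_n>0$ is independent of $\varepsilon$.

\emph{Step 2: control of the concave term.}
We claim that, if $|v|\le\delta$, then
\begin{equation}\label{ESq}
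\int_{J_v}\rho^2\,d\Ha\le4L\|v\|_2^2+16\delta\,\mathcal D(v).
\end{equation}
Put $T=|v|v$ and $S=|v^+|+|v^-|$, so that $\rho\le S\le2\delta$. The identity
\[
[T]=\tfrac12S\,[v]+\tfrac12\bigl(|v^+|-|v^-|\bigr)(v^++v^-)
\]
gives $[T]\cdot\xi\ge S\rho/2$ and $|[T]|\le S\rho$.
The number $b=|\xi-\sigma\nu|$ satisfies $b^2\le2(1-\xi\cdot\sigma\nu)$. Hence
\[
[T]\cdot\sigma\nu\ge S\rho\bigl(\tfrac12-b\bigr)\ge S\rho\bigl(\tfrac14-b^2\bigr)\ge\tfrac14\rho^2-4\delta\rho(1-\xi\cdot\sigma\nu).
\]
Since $\int_{J_v}[T]\cdot\sigma\nu\,d\Ha=-\int_\Omega T\cdot\dv\sigma\,dx\le L\|v\|_2^2$, we obtain \eqref{ESq}.

\emph{Step 3: rigidity.}
Suppose that, along a sequence $\varepsilon\to0$, there are maps $v_\varepsilon$ with at most $n$ values which minimize $TV_{Kg}$ among finite-valued maps.
By projection, $|v_\varepsilon|\le\delta$. From \eqref{EDiff} and \eqref{ESq},
\[
\frac12\mathcal D(v_\varepsilon)+\frac\lambda4\|v_\varepsilon\|_2^2+c_n\varepsilon^2\le\lambda\varepsilon\int_\Omega v_\varepsilon\cdot x\,dx .
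\]
Thus $\|v_\varepsilon\|_2=O(\varepsilon)$ and $\mathcal D(v_\varepsilon)=O(\varepsilon^2)$, and so $|Dv_\varepsilon|(\Omega)=O(\varepsilon)$.
A subsequence of $v_\varepsilon/\varepsilon$ converges in $L^1$ to a map $v\in BV$ with at most $n$ values.
It satisfies $\int v\cdot x\,dx\ge c_n/\lambda$, so it is not constant.

By lower semicontinuity, $\mathcal D(v)=0$.
Hence $J_v\subset J$ up to a null set, and $[v]$ is normal to $J$.
So $v$ equals a constant $p$ on the central polygon, and $p+t_jz_j$ on $\{u=z_j\}$, for some $t_j\in\R$.
Across each ray, $t_{j+1}z_{j+1}-t_jz_j$ is parallel to $z_{j+1}-z_j$, which forces $t_{j+1}=t_j$.
Since $v$ is not constant, it takes $n+1$ values. This contradiction shows that $g$ has the required property for all small $\varepsilon$.
\end{proof}

\section{A sufficient condition for (H2)}\label{SSuff}

For $K(\rho)=\rho^\alpha$, the embedding in (H2) is due to Schoenberg \cite{Sch}, and \eqref{EInd} is a case of Pitt's local nondeterminism for fractional Brownian fields \cite{Pi}.
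We adapt Pitt's Fourier argument.

\begin{prop}\label{PSuff}
If $K\not\equiv0$ satisfies \eqref{EBern}, then (H1) and (H2) hold for every $d$.
\end{prop}

\begin{proof}
Condition (H1) is clear.
Let $Q_t(\xi)=c_d\,t(t^2+|\xi|^2)^{-(d+1)/2}$ be the probability density on $\R^d$ with Fourier transform $e^{-t|x|}$.
Put $S_{t,t'}=Q_t+Q_{t'}-Q_{t+t'}$ and $\tau=\min\{t,t'\}$.
Since $Q_t/t$ decreases in $t$,
\begin{equation}\label{ESpec}
S_{t,t'}(\xi)\ge Q_\tau(\xi)-\tfrac12Q_{2\tau}(\xi)\ge c\,\tau^{-d}\bigl(1+|\xi|/\tau\bigr)^{-d-3}.
\end{equation}
Moreover,
\[
\int(1-\cos x\cdot\xi)\,S_{t,t'}(\xi)\,d\xi=(1-e^{-t|x|})(1-e^{-t'|x|}).
\]
Regard the complex $L^2$ space of the measure $\frac12S_{t,t'}(\xi)\,d\xi\,d\mu(t)\,d\mu(t')$ as a real Hilbert space.
Then $\Phi(p)=e^{ip\cdot\xi}-1$ satisfies $|\Phi(p)-\Phi(q)|=K(|p-q|)$.

We next find $A\ge1$ such that
\begin{equation}\label{ETail}
\mu\bigl([1/(As),\infty)\bigr)\ge K(s)/2\quad\text{for } 0<s\le2M .
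\end{equation}
The function $k(\rho)=K(\rho)/\rho$ decreases, and it tends to $0$ at infinity.
By \eqref{EBern}, there are $j$ and $s_0>0$ with $k(2^js)\le k(s)/4$ for $s\le s_0$.
Choose $A\ge2^j$ with $k(As_0)\le k(2M)/4$. Then $k(As)\le k(s)/4$ for all $s\le2M$.
For $t<1/(As)$ we have $1-e^{-ts}\le ts\le2A^{-1}(1-e^{-tAs})$.
So these $t$ contribute at most $2K(As)/A\le K(s)/2$ to $K(s)$, and \eqref{ETail} follows.

Let $p,p_1,p_2,p_3\in\overline B_M$ with $s=\min_j|p-p_j|>0$, and let $c_1,c_2,c_3$ be real numbers with sum $1$.
Put $f(\xi)=1-\sum c_je^{i(p_j-p)\cdot\xi}$.
Fix a Schwartz function $\zeta$ such that $x\mapsto\int e^{ix\cdot\xi}\zeta(\xi)\,d\xi$ equals $1$ at the origin and vanishes for $|x|\ge1/A$.
If $\tau\ge1/(As)$, then
\[
1=\Bigl|\int f(\xi)\,\tau^{-d}\zeta(\xi/\tau)\,d\xi\Bigr|^2\le C\int|f|^2S_{t,t'}\,d\xi
\]
by the Cauchy-Schwarz inequality and \eqref{ESpec}, where $C$ depends only on $d$ and $\zeta$.
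Integrating over $t,t'\ge1/(As)$ and using \eqref{ETail}, we get
\[
\Bigl|\Phi(p)-\sum c_j\Phi(p_j)\Bigr|^2\ge\frac{K(s)^2}{8C}.
\]
This is \eqref{EInd}.
\end{proof}

\begin{remark}\label{RSharp}
Suppose that $K$ satisfies (H1) and that $K(2\rho_k)/K(\rho_k)\to2$ for some $\rho_k\to0$.
Then the bound in Theorem \ref{TLoc} fails, even for $d=1$ and $\lambda=0$.
Indeed, by concavity, $K(t\rho_k)/K(\rho_k)\to t$ for $t\in[0,2]$.
Let $Y=\{j/n\mid |j|\le n\}$, and let $u(x)$ be the point of $Y$ nearest to $x_1$.
Let $u_k$ minimize $TV_K$ in $B_2$ among maps with values in $X=\rho_kY$ which equal $\rho_ku$ outside $B_1$.
Every limit of $u_k/\rho_k$ minimizes the total variation among $Y$-valued maps with the exterior values of $u$.
By the coarea formula it equals $u$.
So $u_k$ takes at least $n/2$ values in $B_{1/4}$ for large $k$, and $n$ is arbitrary.
\end{remark}

\begin{thebibliography}{GKKOS}

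\bibitem[AFP]{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem[BCM]{BCM} M.~Bernot, V.~Caselles and J.-M.~Morel, \emph{Optimal transportation networks}, Lecture Notes in Math.\ 1955, Springer, 2009.

\bibitem[CP]{CP} D.~Cherkashin and F.~Petrov, Branching points in the planar Gilbert--Steiner problem have degree 3, arXiv:2309.04202.

\bibitem[GKKOS]{GKKOS} Y.~Giga, A.~Kubo, H.~Kuroda, J.~Okamoto and K.~Sakakibara, On segmentation by total variation type energies of Kobayashi-Warren-Carter type with fidelity, arXiv:2408.04228.

\bibitem[GKKS]{GKKS} Y.~Giga, A.~Kubo, H.~Kuroda and K.~Sakakibara, Segmentation of monotone data by Kobayashi-Warren-Carter type total variation energies, arXiv:2603.28078.

\bibitem[LM]{LM} G.~Lawlor and F.~Morgan, Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms, \emph{Pacific J. Math.} 166 (1994), 55--83.

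\bibitem[Le]{Le} G.~P.~Leonardi, Infiltrations in immiscible fluids systems, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 131 (2001), 425--436.

\bibitem[MMST]{MMST} A.~Marchese, A.~Massaccesi, S.~Stuvard and R.~Tione, A multi-material transport problem with arbitrary marginals, arXiv:1807.10969.

\bibitem[MMT]{MMT} A.~Marchese, A.~Massaccesi and R.~Tione, A multi-material transport problem and its convex relaxation via rectifiable $G$-currents, arXiv:1712.08942.

\bibitem[MT]{MT} U.~Massari and I.~Tamanini, On the finiteness of optimal partitions, \emph{Ann. Univ. Ferrara} 39 (1993), 167--185.

\bibitem[Mo]{Mo} F.~Morgan, Immiscible fluid clusters in $\R^2$ and $\R^3$, \emph{Michigan Math. J.} 45 (1998), 441--450.

\bibitem[MS]{MS} D.~Mumford and J.~Shah, Optimal approximations by piecewise smooth functions and associated variational problems, \emph{Comm. Pure Appl. Math.} 42 (1989), 577--685.

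\bibitem[Pi]{Pi} L.~D.~Pitt, Local times for Gaussian vector fields, \emph{Indiana Univ. Math. J.} 27 (1978), 309--330.

\bibitem[Po]{Po} Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[Sch]{Sch} I.~J.~Schoenberg, Metric spaces and positive definite functions, \emph{Trans. Amer. Math. Soc.} 44 (1938), 522--536.

\bibitem[Si]{Si} L.~Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem[Sp]{Sp} E.~Spadaro, Isotropic grain boundary energies, arXiv:2612.43350.

\bibitem[Ta]{Ta} I.~Tamanini, Boundaries of Caccioppoli sets with H\"older-continuous normal vector, \emph{J. Reine Angew. Math.} 334 (1982), 27--39.

\bibitem[Wh]{Wh} B.~White, Existence of least-energy configurations of immiscible fluids, \emph{J. Geom. Anal.} 6 (1996), 151--161.

\bibitem[Xia]{Xia} Q.~Xia, Interior regularity of optimal transport paths, \emph{Calc. Var. Partial Differential Equations} 20 (2004), 283--299.

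\end{thebibliography}

\end{document}
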